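\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent \textbf{Proof.}}{\qed\vspace{.5\baselineskip}}

\newcommand{\hull}{\operatorname{hull}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\d{\partial}
\def\e{\varepsilon}
\def\Mt{{\tilde M}}
\def\Tt{{\tilde T}}
\def\Wt{{\tilde W}}

\begin{document}

\title[Boundary Slopes in Covers of Logarithmic Degree]{Virtually Embedded Boundary Slopes in Covers of Logarithmic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every slope $p/q$ on a cusp of a finite volume hyperbolic $3$-manifold is the boundary slope of an essential surface embedded in a cover of degree $O(\log(2+|p|+|q|))$, with each boundary curve projecting homeomorphically. This order of growth is optimal, for every manifold and every sequence of slopes. The same holds for all knots in $S^3$ with non-zero Gromov norm.

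Subject code: 57M10, 57K32
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact, connected, orientable, irreducible $3$-manifold whose boundary is a union of incompressible tori, and $T$ is one of these tori. Fix a basis of $H_1(T;\Z)$. A slope on $T$ is then a fraction $\alpha=p/q$ in lowest terms, and its \emph{height} is $|\alpha|=\max\{|p|,|q|\}$. We call a surface \emph{essential} if it is compact, connected, orientable, properly embedded, $\pi_1$-injective and not boundary parallel.

An essential surface $F$ in a finite cover of $M$ \emph{realizes} $\alpha$ if $\d F$ is non-empty and each of its components projects homeomorphically to a curve of slope $\alpha$ on $T$. After an isotopy, the projection of $F$ is embedded near its boundary, so $\alpha$ is a \emph{virtually embedded boundary slope} in the sense of \cite{BC1,Maher}. Let $d(\alpha)$ be the least degree of a cover in which $\alpha$ is realized.

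Hatcher \cite{Hatcher} proved that a knot has only finitely many slopes with $d(\alpha)=1$. Baker \cite{Baker}, Oertel \cite{Oertel}, and Baker and Cooper \cite{BC1} found manifolds with infinitely many immersed or virtually embedded boundary slopes. Maher \cite[Theorem 1.1]{Maher} showed that every slope of a one-cusped hyperbolic manifold is a virtually embedded boundary slope, provided there is a finite cover $\Mt$ with at least three boundary tori, one of which, $\Tt$, is a one-fold cover of $T$ and satisfies a homological condition. That condition is equivalent to the injectivity of $H_1(\Tt;\R)\to H_1(\Mt;\R)$. By the work of Wise \cite{Wise} and of Chesebro, DeBlois and Wilton \cite{CDW} such a cover always exists, so the finiteness of $d(\alpha)$ for these manifolds should be regarded as known. If the boundary is allowed to wrap several times around $\alpha$, then immersed surfaces of every slope were constructed by Baker and Cooper \cite{BC2}, by Przytycki and Wise \cite{PW} for any number of cusps, and by Cooper and Futer \cite{CF}, whose surfaces are quasi-Fuchsian. Cooper and Walsh \cite{CW} studied the slopes which are detected by the homology of a cover. We know of no earlier estimate for $d(\alpha)$ as a function of $\alpha$.

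Our main result determines $d(\alpha)$ up to a bounded factor:

\begin{thm} \label{main}
If the interior of $M$ is hyperbolic of finite volume, then there is a constant $C$ such that every slope $\alpha$ on $T$ satisfies
\[ C^{-1}\log(2+|\alpha|)\ \leqslant\ d(\alpha)\ \leqslant\ C\log(2+|\alpha|). \]
The upper bound is attained by a non-separating surface whose boundary lies on tori which are one-fold covers of $T$.
\end{thm}

The covers are assembled from copies of finitely many fixed blocks, glued along closed surfaces, and the surface is dual to a cohomology class which is defined block by block. One block carries the class dual to $\alpha$ from the cusp to some closed surfaces. The others replace a class on a closed surface by its image under one of four reflections, or dispose of it once it is a multiple of a fixed class. These reflections can run the Euclidean algorithm on $p/q$ in logarithmically many steps. The lower bound comes from a quantitative form of Hatcher's argument.

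The method is not confined to hyperbolic manifolds:

\begin{thm} \label{mixed}
The conclusion of Theorem \ref{main} holds if either
\begin{enumerate}
\item $T$ lies in a hyperbolic piece of the JSJ decomposition of $M$, or
\item $\d M=T$, some JSJ piece is hyperbolic, and $M$ contains no embedded Klein bottle.
\end{enumerate}
\end{thm}

As $S^3$ contains no Klein bottle, this gives:

\begin{cor}
For a knot in $S^3$ with non-zero Gromov norm, every slope is a virtually embedded boundary slope, and $d(\alpha)$ is comparable to $\log(2+|\alpha|)$. In particular, the number of slopes realized in covers of degree at most $d$ grows exponentially in $d$.
\end{cor}

Some hypothesis is needed, since a torus knot has only two immersed boundary slopes \cite{HRW}. We do not treat graph manifolds, and we do not estimate $C$.

\section{General Discussion.}

\subsection{Results We Will Use.}

We call a group \emph{virtually special} if a subgroup of finite index is the fundamental group of a compact special cube complex. We will often use Scott's criterion \cite{Scott}: a compact subset of the cover corresponding to a separable subgroup embeds in an intermediate finite cover.

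\begin{thm} \label{kleinian}
Let $G$ be the fundamental group of a finite volume hyperbolic $3$-manifold.
\begin{enumerate}
\item \cite{Wise}, \cite[Proposition 21.4]{MM} A product of finitely many finitely generated subgroups of $G$ is closed in the profinite topology.
\item \cite{Wise,CDW} A cusp subgroup is a retract of a finite index subgroup of $G$.
\item \cite{Agol,CG,Canary} A finitely generated subgroup is either geometrically finite or a virtual fiber group.
\end{enumerate}
\end{thm}

\begin{thm} \label{special}
Let $\Gamma$ be a word hyperbolic group.
\begin{enumerate}
\item \cite[Theorem 13.3]{Wise} If $\Gamma$ is an amalgam of two virtually special hyperbolic groups over a quasiconvex subgroup, then $\Gamma$ is virtually special. So is the group of a compact hyperbolic $3$-manifold with non-empty totally geodesic boundary.
\item \cite{HW} If $\Gamma$ is virtually special, then it is residually finite, and each quasiconvex subgroup is separable and is a retract of a finite index subgroup.
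\item \cite[Theorem 2.7]{AGM}, \cite{Osin2} Suppose $\Gamma$ is virtually special and $J_1,\ldots,J_k$ is a malnormal family of quasiconvex subgroups. There are finite index subgroups $J_i'\lhd J_i$ with the following property. If $N_i\lhd J_i$, $N_i\leqslant J_i'$, and each $J_i/N_i$ is finite or virtually cyclic, then $\Gamma/\langle\!\langle N_1,\ldots,N_k\rangle\!\rangle$ is word hyperbolic and virtually special, and each $J_i/N_i$ embeds in it.
\end{enumerate}
\end{thm}

Part (3) is the extension by Agol, Groves and Manning of Wise's malnormal special quotient theorem. We call the quotient the \emph{filling} along the $N_i$.

\begin{thm}{\cite[Theorem 1.1]{MP1}} \label{combination}
Let $A$ and $L$ be subgroups of $\Gamma$, where either
\begin{enumerate}
\item[(a)] $\Gamma$ is the group of a finite volume hyperbolic $3$-manifold, $A$ is geometrically finite, and $L$ is malnormal and convex cocompact, or
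\item[(b)] $\Gamma$ is torsion free and word hyperbolic, $A$ is quasiconvex, and $L$ is maximal cyclic.
\end{enumerate}
There is a finite set $\Phi\subset L-A$ such that if $A\cap L\leqslant L'\leqslant L$ and $L'\cap\Phi=\emptyset$, then $\langle A,L'\rangle=A*_{A\cap L}L'$. In case (a), each parabolic element of this group is conjugate within it to an element of $A$. In case (b), this group is quasiconvex.
\end{thm}

To obtain this form of Mart\'{\i}nez-Pedroza's theorem, add $L$ to the peripheral structure of $\Gamma$ \cite{Osin1}, and use \cite{MP2} to pass between the two notions of quasiconvexity. Results of this kind go back to Gitik \cite{Gitik}.

\subsection{Blocks and Charges.}

A \emph{port} $\Pi$ consists of an immersion $\Sigma\to M$ of a closed, connected, orientable surface, a normal direction, and a finite regular cover $\hat\Sigma\to\Sigma$. We require $\Sigma$ to map into the interior of $M$, with one exception. This is the port $T$, for which $\hat\Sigma=\Sigma=T$ and the normal points inwards.

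A \emph{block} is a compact connected $3$-dimensional submanifold $Z$ of a finite cover $M_Z$ of $M$. Each component of $\d Z$ must either be a component of $\d M_Z$ or lie in the interior of $M_Z$. Some of these components are \emph{labelled} as copies of ports, that is, as embedded lifts of the maps $\hat\Sigma\to M$. A labelled component has sign $+$ if its normal points into $Z$, and sign $-$ otherwise.

A \emph{weighting} of $Z$ is a class in $H^1(Z;\Q)$ which vanishes on the unlabelled boundary components, and whose restriction to each labelled one is pulled back from a class $s\in H^1(\Sigma;\Q)$. We call $s$ the \emph{signal} on that component. The \emph{charge} of the weighting is the signed sum of the pairs $(\Pi,s)$, taken over the labelled components with $s\neq0$. It lies in the free abelian group on such pairs. Write
\[ [s]_\Pi=(\Pi,s)+(\Pi,-s)\quad\text{for } s\neq 0, \qquad [0]_\Pi=0. \]

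\begin{lem} \label{assembly}
Let $x\in H^1(T;\Q)$ be a non-zero class which vanishes on $\alpha$. Suppose that $n[x]_T$ is the sum of the charges of weighted blocks $Z_1,\ldots,Z_k$, for some $n\geqslant1$. Then $\alpha$ is realized in a cover of degree at most $\sum\deg M_{Z_i}$, by a non-separating surface whose boundary lies on one-fold covers of $T$.
\end{lem}

\begin{pf}
Cut each $M_{Z_i}$ along the labelled components in its interior. The weighting vanishes on the unlabelled components, so by Mayer--Vietoris it extends by zero over the rest of the cut manifold. Each cut leaves one positive and one negative copy of a port, and the copy which does not belong to $Z_i$ has signal zero.

By hypothesis, for each port other than $T$ and each $s\neq0$, there are as many positive as negative copies with signal $s$. The same is therefore true for $s=0$. Glue the copies in pairs with opposite signs and equal signals, using their identifications with $\hat\Sigma$. The result is a cover of $M$ of degree $\sum \deg M_{Z_i}$, possibly disconnected. By Mayer--Vietoris it carries a class $\xi$ which extends the given classes. This class is $\pm x$ on $2n$ one-fold covers of $T$, and is zero on the rest of the boundary.

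Represent an integral multiple of $\xi$ by a map to $S^1$ which is linear on each boundary torus. Take the pre-image of a generic point, and compress it until it is incompressible. The boundary of the resulting surface consists of coherently oriented curves of slope $\alpha$ on these $2n$ tori. A component with non-empty boundary is therefore non-zero in relative homology, so it is non-separating and essential.
\end{pf}

For $x\in\Q^2$ let $\ell(x)=\log(2+|x_0|)$, where $x_0$ is a primitive integer vector in the direction of $x$, and $|x_0|$ is its maximum norm. Set $\ell(0)=\log 2$. We identify $H^1(T;\Q)$ with $\Q^2$.

\begin{defn}
A function $c$ from $\Q^2$ to the group of charges is \emph{\textbf{logarithmic}} if there are a finite set of blocks and constants $n\geqslant 1$ and $C$, such that each $n\,c(x)$ is a sum of at most $C\ell(x)$ charges of weightings of these blocks.
\end{defn}

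A sum of logarithmic functions is logarithmic. If $c$ is logarithmic and $A$ is linear, then $c\circ A$ is logarithmic, because $\ell(Ax)-\ell(x)$ is bounded above. By Lemma \ref{assembly}, the upper bound for $d(\alpha)$ follows once we know that $x\mapsto[x]_T$ is logarithmic.

\subsection{Proof of Theorem \ref{main}.} \label{proof}

From here to the end of Section \ref{cusp}, $M$ is hyperbolic, and $G=\pi_1M$. By a \emph{quasi-Fuchsian surface} we mean a $\pi_1$-injective immersion of a closed, connected, orientable surface $\Sigma$, whose group $J$ is convex cocompact, and which lifts to an embedding in the cover corresponding to $J$.

We need two kinds of block, which are constructed in Sections \ref{geodesic} and \ref{cusp}.

\begin{prop} \label{unit}
Let $\Sigma$ be a quasi-Fuchsian surface with group $J$ and a chosen normal direction, and let $U\subset H^1(\Sigma;\Q)$ be finite. There is a finite index subgroup $\dot J\leqslant J$ with the following property. Let $\Pi$ be the port given by any finite index subgroup $\hat J\lhd J$ contained in $\dot J$, and let $\e=\pm$. Then there is a block whose labelled components $E_0,\ldots,E_k$ are copies of $\Pi$ of sign $\e$, and which has a weighting $a_u$ for each $u\in U$, whose signal on $E_j$ is $f_u(j)u$, where
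\[ f_u(j)\in\{0,1,-1\}, \qquad f_u(0)\neq0. \]
\end{prop}

\begin{prop} \label{cuspblock}
There is a compact $3$-manifold $R$ immersed in $M$, with boundary components $T_0,\Sigma_1,\ldots,\Sigma_r$, such that:
\begin{enumerate}
\item $T_0$ maps homeomorphically to $T$, and the $\Sigma_i$ are quasi-Fuchsian surfaces.
\item The restriction $H^1(R;\Q)\to H^1(T_0;\Q)$ is onto.
\item Given finite index subgroups $\dot J_i\leqslant\pi_1\Sigma_i$, there is a finite regular cover $\hat R$ of $R$, in which every component over $T_0$ has degree one, and every component over $\Sigma_i$ has its group contained in $\dot J_i$. Moreover $\hat R\to M$ lifts to an embedding in a finite cover of $M$.
\end{enumerate}
\end{prop}

Consider the following four reflections of $\Q^2$:
\begin{align*}
\rho_1(p,q)&=(-p,q), & \rho_2(p,q)&=(q-p,q),\\
\rho_3(p,q)&=(q,p), & \rho_4(p,q)&=(2q,p/2).
\end{align*}
Each has eigenvalues $1$ and $-1$, and has a basis of eigenvectors in the set
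\[ U_0=\{(1,0),(0,1),(1,2),(1,1),(1,-1),(2,1),(2,-1)\}. \]

\begin{lem} \label{euclid}
Every $x\in\Q^2$ is taken to a multiple of $(1,0)$ by a word of length $O(\ell(x))$ in $\rho_1,\ldots,\rho_4$.
\end{lem}

\begin{pf}
The reflections send $z=p/q$ to $-z$, $1-z$, $1/z$ and $4/z$. So $\tau=\rho_2\rho_1$ acts as $z\mapsto z+1$, and $\delta=\rho_4\rho_3$ acts as $z\mapsto4z$. As $\tau^{4a+b}=\delta\tau^a\delta^{-1}\tau^b$, the translation $\tau^a$ is given by a word of length $O(\log(2+|a|))$.

Suppose $z\neq\infty$ is in lowest terms with $q>0$, and has continued fraction $[a_0;a_1,\ldots,a_k]$. Then $\rho_3\tau^{-a_k}\cdots\rho_3\tau^{-a_0}$ sends $z$ to $\infty$. We have $|a_0|\leqslant|p|+1$, $a_1\cdots a_k\leqslant q$ and $k=O(\log(2+q))$, so this word has length $O(\ell(x))$.
\end{pf}

This is an elementary case of the short words found in \cite{LMR}. The next lemma turns such words into covers.

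\begin{lem} \label{absorb}
Let $\Sigma$ be a quasi-Fuchsian surface, and let $\iota:\Q^2\to H^1(\Sigma;\Q)$ be linear. Let $\Pi$ be a port as in Proposition \ref{unit}, for $U=\iota(U_0)$. Then both $x\mapsto[\iota x]_\Pi$ and $x\mapsto-[\iota x]_\Pi$ are logarithmic.
\end{lem}

\begin{pf}
Abbreviate $[\iota x]_\Pi$ to $[x]$, and $a_{\iota u},f_{\iota u}$ to $a_u,f_u$. We use only the two blocks given by Proposition \ref{unit}. Fix one of them, of sign $\e$, and take $u,v\in U_0$ and $s,t\in\Q$. Let $n_u$ be the size of the support of $f_u$, and $n_{uv}$ the size of the common support of $f_u$ and $f_v$. These numbers are positive, as both supports contain $0$.

The two weightings $\pm s a_u$ have total charge
\begin{equation} \label{pure}
\e\, n_u[su].
\end{equation}
The four weightings $\pm sa_u\pm ta_v$ have total charge
\begin{equation} \label{mirror}
\e\Big(n_{uv}\big([su+tv]+[su-tv]\big)+2(n_u-n_{uv})[su]+2(n_v-n_{uv})[tv]\Big).
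\end{equation}
In a fixed multiple of \eqref{mirror}, the last two terms can be cancelled by using \eqref{pure} for the block of sign $-\e$. If $u$ and $v$ are the eigenvectors of $\rho_i$ for $1$ and $-1$, and $y=su+tv$, then $su-tv=\rho_iy$. So there is an $n\geqslant1$ such that each of
\[ \pm n\big([y]+[\rho_iy]\big), \qquad \pm n[(s,0)] \qquad (y\in\Q^2,\ s\in\Q) \]
is a sum of boundedly many charges.

By Lemma \ref{euclid} there is a sequence $x=x_0,x_1,\ldots,x_k$, with $k=O(\ell(x))$, in which each term is obtained from the previous one by some $\rho_i$, and $x_k$ is a multiple of $(1,0)$. The result follows from
\[ [x]=\sum_{j=1}^k(-1)^{j-1}\big([x_{j-1}]+[x_j]\big)+(-1)^k[x_k]. \]
\end{pf}

\begin{thm} \label{log}
If $M$ is hyperbolic, then $x\mapsto[x]_T$ is logarithmic.
\end{thm}

\begin{pf}
Take $R$ from Proposition \ref{cuspblock}, and let the normal of each $\Sigma_i$ point into $R$. Choose an extension $\tilde x\in H^1(R;\Q)$ of $x\in H^1(T;\Q)$ which depends linearly on $x$, and let $\iota_ix$ be its restriction to $\Sigma_i$. Let $\dot J_i$ be given by Proposition \ref{unit} for $\Sigma_i$ and $\iota_i(U_0)$, and let $\hat R$ be the corresponding cover of $R$.

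As $\hat R$ is regular, the components over $\Sigma_i$ are copies of a single port $\Pi_i$. Label all the boundary components of $\hat R$. The pullbacks of $\tilde x$ and $-\tilde x$ are weightings, with total charge
\[ d_0[x]_T+\sum_{i=1}^r d_i[\iota_ix]_{\Pi_i}, \]
where the $d_i$ are positive integers independent of $x$. By Lemma \ref{absorb} each $-[\iota_ix]_{\Pi_i}$ is logarithmic, so $[x]_T$ is too.
\end{pf}

Together with Lemma \ref{assembly}, this proves the upper bound in Theorem \ref{main}. The lower bound is Proposition \ref{lower}.

\section{Blocks with Geodesic Boundary.} \label{geodesic}

In this section we prove Proposition \ref{unit}. The use of a virtually cyclic filling to control boundary values is modelled on \cite[Proposition 4.6]{PW}. We also need the coefficients $f_u(j)$ to be $0$ or $\pm1$, and this is the purpose of the following lemma.

\begin{lem} \label{weights}
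Let $\Gamma$ be word hyperbolic and virtually special, and let $c\in\Gamma$ have infinite order. There are a finite index subgroup $N\lhd\Gamma$, a homomorphism $\xi:N\to\Q$, and numbers $\e_g\in\{0,1,-1\}$ with $\e_1\neq0$, such that $\xi(gc^tg^{-1})=\e_gt$ for all $g\in\Gamma$ and all $t$ with $c^t\in N$.
\end{lem}

\begin{pf}
Let $\Gamma_0\lhd\Gamma$ be a finite index subgroup which is the group of a compact special cube complex $X$ with two-sided hyperplanes. As we may rescale $\xi$, we can assume that $c$ generates a maximal cyclic subgroup of $\Gamma_0$. Let $\mathcal C$ be the set of $\Gamma$-conjugates of $\langle c\rangle$. Its members are maximal cyclic in $\Gamma_0$, are their own normalizers there, and fall into finitely many $\Gamma_0$-conjugacy classes. Choose a combinatorial axis in $\tilde X$ for each of them \cite{Haglund}, equivariantly under $\Gamma_0$. An axis crosses each hyperplane at most once.

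Let $\Wt$ be a hyperplane which crosses the axis of $\langle c\rangle$, and let $S$ be its stabilizer in $\Gamma_0$, which is quasiconvex. The members of $\mathcal C$ whose axes cross $\Wt$ form finitely many $S$-orbits. Let $\langle c_1\rangle,\ldots,\langle c_k\rangle$ represent these orbits. We have $S\cap\langle c_i\rangle=1$, as otherwise the axis would cross $\Wt$ twice.

We claim that for some $m$ the subgroup $L=\langle S,c_1^m,\ldots,c_k^m\rangle$ is quasiconvex, and is the free product $S*\langle c_1^m\rangle*\cdots*\langle c_k^m\rangle$. The $2k$ fixed points of the $c_i$ in $\d\Gamma_0$ lie outside the limit set of $S$, where $S$ acts properly discontinuously. If $s\in S$ takes a fixed point of $c_i$ to one of $c_j$, then $s\langle c_i\rangle s^{-1}=\langle c_j\rangle$, so $i=j$ and $s=1$. The fixed points therefore have neighbourhoods all of whose $S$-translates are disjoint. By ping-pong, $S$ and any sufficiently high powers of the $c_i$ generate their free product. In particular $\langle c_j\rangle$ meets the group generated by $S$ and high powers of $c_1,\ldots,c_{j-1}$ trivially. Applying Theorem \ref{combination}(b) $k$ times, we may choose the powers so that the free product is quasiconvex. Let $m$ be a common multiple of the exponents. Then $L$ is undistorted in this free product, which proves the claim.

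By Theorem \ref{special}(2), there is a finite index subgroup $\Gamma_1\leqslant\Gamma_0$ which retracts onto $L$. In $L$ the elements $c_i^m$ are not proper powers, and $c_i^m$ is not conjugate to $c_j^{\pm m}$ for $i\neq j$. The retraction shows that the same is true in $\Gamma_1$. In particular $\langle c_i\rangle\cap\Gamma_1=\langle c_i^m\rangle$.

Let $\eta:\Gamma_1\to\Z$ be dual to the hyperplane $\Wt/S$ of $\tilde X/\Gamma_1$. If the axis of $D\in\mathcal C$ crosses no $\Gamma_1$-translate of $\Wt$, then $\eta$ vanishes on $D\cap\Gamma_1$. Otherwise $D$ is conjugate by an element of $\Gamma_1$ to some $\langle c_i\rangle$. Suppose the axis of $\langle c_i\rangle$ crosses $g\Wt$, with $g\in\Gamma_1$. Then $g^{-1}\langle c_i\rangle g=s\langle c_j\rangle s^{-1}$ for some $j$ and some $s\in S$. Hence $j=i$, and $gs\in\langle c_i\rangle\cap\Gamma_1=\langle c_i^m\rangle$. So the translates of $\Wt$ crossed by this axis form a single $\langle c_i^m\rangle$-orbit, and $\eta(c_i^m)=\pm1$. Take $N$ to be the normal core of $\Gamma_1$ in $\Gamma$, and $\xi=m\eta$.
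\end{pf}

We can now prove Proposition \ref{unit}.

Write $\Lambda(J)$ for the limit set of $J$. As $J$ is convex cocompact, the elements $g\in G$ for which $g\Lambda(J)$ meets $\Lambda(J)$ form finitely many double cosets $JgJ$. By separability of $J$, there is therefore a finite cover $M'$ of $M$ to which $\Sigma$ lifts as an embedded surface, and in whose group $J$ is malnormal.

Cut $M'$ along $\Sigma$. Let $\Sigma^\e$ be the resulting copy of $\Sigma$ of sign $\e$, and let $Y$ be the component containing it. Then $Y$ is irreducible and atoroidal, with incompressible boundary. It has no essential annulus, because $J$ is malnormal and contains no parabolics. By Thurston's hyperbolization theorem, applied to the double, $Y$ has a finite volume hyperbolic structure in which the non-torus boundary is totally geodesic.

Dehn fill any cusps of $Y$ along long slopes. This gives a compact hyperbolic manifold with totally geodesic boundary, in which the cores of the filling tori are disjoint simple geodesics. Its group $\Gamma$ is word hyperbolic and virtually special. The groups of the boundary components and of the cores form a malnormal family of quasiconvex subgroups $J=J_1,J_2,\ldots,J_l$, where $J_1$ is the group of $\Sigma^\e$. Let $J_i'$ be given by Theorem \ref{special}(3).

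Let $u\in U$ be non-zero, and regard it as a homomorphism $J\to\Q$. Let $\Gamma_u$ be the filling along $J_1'\cap\ker u$ and $J_2',\ldots,J_l'$. The image of $J$ in $\Gamma_u$ is virtually infinite cyclic, and $u$ factors through it. Every other boundary group of $Y$ has finite image. Choose $c$ in the image of $J$ with $u(c)\neq0$, and apply Lemma \ref{weights}. Let $N_u\lhd\pi_1Y$ be the pre-image of $N$, and let $a_u:N_u\to\Q$ be the pullback of $u(c)\xi$.

For $g\in\pi_1Y$, the two homomorphisms $y\mapsto a_u(gyg^{-1})$ and $y\mapsto\e_gu(y)$ on $J\cap N_u$ factor through the same virtually cyclic group. They agree on an element of infinite order, so they are equal. Thus in the cover of $Y$ corresponding to $N_u$, the class $a_u$ restricts to the pullback of $0$ or $\pm u$ on each component over $\Sigma^\e$, and is non-zero on the base component. It vanishes on all the other boundary components. If $u=0$, take $N_u=\pi_1Y$, $a_u=0$ and $f_u\equiv1$.

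Let $\dot J$ be the intersection of $J_1'$ and all the $N_u$, for both choices of $\e$. Suppose $\hat J\lhd J$ has finite index and lies in $\dot J$. The filling of $\Gamma$ along $\hat J,J_2',\ldots,J_l'$ is residually finite and contains $J/\hat J$. So there is a finite index subgroup $N'\lhd\pi_1Y$ with $N'\cap J=\hat J$. Let $Z$ be the regular cover of $Y$ corresponding to $N'\cap\bigcap_uN_u$. Every component of $\d Z$ over $\Sigma^\e$ is a copy of $\Pi$. Label these components, with $E_0$ the base component, and pull the classes $a_u$ back to $Z$.

Finally, $Z$ embeds in the cover of $M$ corresponding to $\pi_1Z$, and hence in a finite cover of $M$, so it is a block. This completes the proof of Proposition \ref{unit}.

\section{Blocks Containing a Cusp.} \label{cusp}

In this section we prove Proposition \ref{cuspblock}. The manifold $R$ will be the core of a subgroup generated by $P=\pi_1T$ and some surface groups which surround the cusp. Their limit sets will be so small that the whole of $P$ can be killed without losing control of the surfaces. This is what keeps the boundary tori of $\hat R$ of degree one.

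Work in the upper half space, with $P$ fixing $\infty$. Rescale so that every non-trivial element of $P$ translates $\C$ by at least $10$. Let $B$ be the horoball of points of height at least $1$. It need not project to an embedded cusp of $M$.

\subsection{Surrounding the Cusp.}

Cooper and Futer \cite[Theorem 1.1]{CF} proved that any two planes in $\HH^3$ at positive distance are separated by a lift of a closed quasi-Fuchsian surface in $M$. Apply this to the hemispheres of radii $1/10$ and $1/5$ about finitely many points. We obtain closed quasi-Fuchsian groups whose limit sets $\Lambda_1,\ldots,\Lambda_m$ bound Jordan domains of diameter less than $1$, such that the $P$-translates of these domains cover $\C$. Discard domains one at a time until none is contained in a translate of another. Then any two translates which overlap have intersecting boundaries. So the set
\[ \mathcal N=\bigcup_{k}P\Lambda_k \]
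is connected, and each component of $\C-\mathcal N$ has diameter less than $1$. Note that the convex hull of a subset of $\C$ of diameter less than $1$ misses $B$.

\begin{lem} \label{first}
There is a finite index subgroup $G_1\leqslant G$ which contains $P$ and retracts onto it, such that for all $g\in G_1$ and all $k$:
\begin{enumerate}
\item If $gB$ meets $B$, then $g\in P$.
\item $gB$ misses $\hull(\Lambda_k)$.
\item If $g\Lambda_k$ meets $\Lambda_k$, then $g\Lambda_k=\Lambda_k$.
\end{enumerate}
\end{lem}

\begin{pf}
The group $P$ acts cocompactly on $\d B$, and the stabilizer of $\Lambda_k$ acts cocompactly on $\hull(\Lambda_k)$. So the elements of $G$ which violate one of the conditions form a finite union $D$ of double cosets of these subgroups. No element of $P$ violates any condition, so $1\notin PD$. By Theorem \ref{kleinian}(1) there is a finite index subgroup $N\lhd G$ which misses $PD$, and then $PN$ misses $D$. Intersect $PN$ with the subgroup given by Theorem \ref{kleinian}(2).
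\end{pf}

Let $L_k$ be the stabilizer of $\Lambda_k$ in $G_1$. It is a convex cocompact closed surface group, and is malnormal in $G_1$ by (3). We now construct geometrically finite subgroups $P=H_0\leqslant H_1\leqslant\cdots\leqslant H_m=H$ of $G_1$.

Given $H_{k-1}$, let $F_k=H_{k-1}\cap L_k$. This is finitely generated \cite{SS}, so it is separable in $L_k$. If $F_k$ has finite index in $L_k$, let $L_k'=F_k$. Otherwise, choose a finite index subgroup $L_k'\leqslant L_k$ which contains $F_k$ and misses the set $\Phi$ of Theorem \ref{combination}(a), with index so large that $\chi(L_k')<\chi(F_k)$. Set
\[ H_k=\langle H_{k-1},L_k'\rangle=H_{k-1}*_{F_k}L_k'. \]
As $F_1$ is trivial, $\chi(H_k)<0$ for $k\geqslant1$, so $H_k$ has infinite index in $G$. It contains $\Z^2$, so it is geometrically finite by Theorem \ref{kleinian}(3). By induction, every parabolic element of $H_k$ is conjugate in $H_k$ into $P$.

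The group $H$ is freely indecomposable. For suppose that $H$ acts on a tree with trivial edge stabilizers. Each group $pL_k'p^{-1}$, with $p\in P$, fixes a unique vertex. If the limit sets of two of these groups meet, then the groups intersect non-trivially \cite{SS}, so they fix the same vertex. As $\mathcal N$ is connected, they all fix one vertex. This vertex is then fixed by $P$, and so by $H$.

Let $R$ be a closed neighbourhood of the convex core of $\HH^3/H$, with a small horocusp removed. If the horocusps removed to form $M$ are small enough, then $R$ is a compact submanifold of the cover of $M$ corresponding to $H$. Its boundary consists of a torus $T_0$, which maps homeomorphically to $T$, and closed surfaces $\Sigma_1,\ldots,\Sigma_r$. These are incompressible, as $H$ is freely indecomposable.

Each $J_i=\pi_1\Sigma_i$ stabilizes a component of the domain of discontinuity of $H$. The limit set of $H$ contains $\mathcal N\cup\{\infty\}$, so every such component has diameter less than $1$. It follows that no $H$-conjugate of $J_i$ contains a non-trivial translation, so $J_i$ has no parabolics. It also follows that $J_i$ is not a virtual fiber group, and that
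\begin{equation} \label{misses}
\hull(\Lambda(J_i))\cap HB=\emptyset.
\end{equation}
So $\Sigma_i$ is a quasi-Fuchsian surface, which proves part (1) of Proposition \ref{cuspblock}. Part (2) holds because $H\leqslant G_1$ retracts onto $P$.

\subsection{Coning Off the Cusp.}

Let $\bar H_k=H_k/\langle\!\langle P\rangle\!\rangle$, and $\bar H=\bar H_m$. The next lemma uses the version of the $2\pi$ theorem in which a cusp is replaced by a cone, due to Mosher and Sageev; see \cite{FM}.

\begin{lem} \label{cone}
The group $\bar H_k$ is word hyperbolic. If $E\leqslant H_k$ is convex cocompact and $\hull(\Lambda(E))$ misses $H_kB$, then $E$ embeds in $\bar H_k$ as a quasiconvex subgroup.
\end{lem}

\begin{pf}
We may assume $k\geqslant1$. Let $X$ be the quotient by $H_k$ of the closed unit neighbourhood of the convex hull of $H_kB$. By Lemma \ref{first}(1), $B/P$ embeds in $X$. Its complement has compact closure, because $H_k$ is geometrically finite with one cusp, and $B$ lies within bounded distance of $\hull(\Lambda(H_k))$.

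Let $g$ be the flat metric on $\d B/P$, rescaled to have systole $2\pi$, so that it is CAT$(1)$. Let $\lambda\geqslant10/2\pi>1$ be the scale factor, and choose $1<r_0<\lambda$. Near $\d B/P$ the hyperbolic metric is $dr^2+\lambda^2e^{2(r-r_0)}g$, with $r$ increasing away from the cusp. By the choice of $r_0$, there is a function $f$ on $[0,r_0]$ which equals $\sinh r$ near $0$ and $\lambda e^{r-r_0}$ near $r_0$, with $f',f''>0$ on $(0,r_0]$. Replace $B/P$ by the cone with metric $dr^2+f(r)^2g$.

Away from the vertex, the sectional curvatures of the cone lie between $-f''/f$ and $-(f'/f)^2$. Near the vertex it is CAT$(-1)$ by Berestovskii's theorem \cite[II.3.14]{BH}. We obtain a compact space $X^*$ which is locally CAT$(-\kappa)$ for some $\kappa>0$, with $\pi_1X^*=\bar H_k$. So $\bar H_k$ is word hyperbolic. The compact space $\hull(\Lambda(E))/E$ maps to $X^*$ by a local isometry, which gives the second statement \cite[II.4.14]{BH}.
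\end{pf}

By Lemma \ref{first}(2) and Lemma \ref{cone}, $F_k$ embeds as a quasiconvex subgroup in both $\bar H_{k-1}$ and $\bar H_k$. Therefore
\[ \bar H_k=\bar H_{k-1}*_{F_k}L_k'. \]
As $\bar H_0$ is trivial, Theorem \ref{special}(1) shows inductively that $\bar H$ is virtually special.

By \eqref{misses}, each $J_i$ is a quasiconvex subgroup of $\bar H$. So the given subgroups $\dot J_i$ are separable in $\bar H$, and there is a finite index subgroup $\bar K\lhd\bar H$ with $\bar K\cap J_i\leqslant\dot J_i$ for all $i$. Its pre-image $K\lhd H$ contains every conjugate of $P$. Let $\hat R$ be the corresponding cover of $R$. It embeds in the cover of $M$ corresponding to $K$, and hence in a finite cover. This proves part (3), and completes the proof of Proposition \ref{cuspblock}.

\section{Normal Surfaces.}

In this section $M$ need not be hyperbolic, and the boundary curves may project with any degree.

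\begin{prop} \label{lower}
There is a constant $C$ with the following property. Let $F$ be an essential surface with non-empty boundary in a $d$-fold cover $\Mt$ of $M$. If every component of $\d F$ covers a curve of slope $\alpha$ on $T$, then $|\alpha|\leqslant C^d$.
\end{prop}

\begin{pf}
Fix a triangulation of $M$, with $t$ tetrahedra, which restricts to a one-vertex triangulation of $T$ having the two basis curves among its edges. Lift it to $\Mt$. Let $T_1,\ldots,T_n$ be the tori over $T$, with degrees $d_1,\ldots,d_n$. The surface $F$ is incompressible and boundary incompressible. So we may isotope it to be normal, with $\d F$ meeting the edges as few times as possible.

Orient the components of $\d F$ to cover $\alpha$ in the same direction. Straight lines cross all the edges over a given edge of $T$ with the same sign, so by minimality $\d F$ does too. Each normal arc type used by $\d F$ thus has a well defined orientation, and these orientations agree across edges.

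Let $V$ be the space of rational solutions of the matching equations which are supported on the disc types used by $F$. It is spanned by embedded normal surfaces. The orientations of the arcs give linear maps $\d_j:V\to H_1(T_j;\Q)$. Following Hatcher \cite{Hatcher}, we show that
\begin{equation} \label{isotropic}
\sum_j\d_jy\cdot\d_jy'=0\qquad\text{for all } y,y'\in V.
\end{equation}
We may assume that $y$ and $y'$ are normal surfaces, positioned for their Haken sum. Two normal arcs in a triangle always have endpoints on a common edge, which both cross in the same direction. So at a crossing on $\d\Mt$, the regular exchange is the smoothing which respects the orientations. The regular exchange is consistent along each arc of $y\cap y'$, and $\d \Mt$ induces opposite orientations on the normal plane of this arc at its two ends. The two ends therefore count with opposite signs, which proves \eqref{isotropic}.

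For a primitive vector $\beta\in H_1(T;\Z)$, let $V_\beta$ be the set of $y\in V$ such that each $\d_jy$ projects to a multiple $w_j(y)\beta$. It contains $V_0=\bigcap_j\ker\d_j$, and $F$ shows that $V_\alpha\neq V_0$. If $\beta$ and $\beta'$ are distinct slopes, $y\in V_\beta$ and $y'\in V_{\beta'}$, then \eqref{isotropic} gives
\[ \sum_j w_j(y)w_j(y')/d_j=0. \]
This pairing is positive definite on $\Q^n$, so $V_\beta=V_0$ for all but at most $n$ slopes.

Now $V_\beta$ is the kernel of a matrix $A(\beta)$, whose columns correspond to the disc types used by $F$. There are at most $6td$ rows for the matching equations, and in each the absolute values of the entries sum to at most $4$. There is one further row for each $T_j$, whose entries are integer linear forms in the two coordinates of $\beta$. It is obtained by counting crossings with the $2d_j$ edges over the basis curves, so the absolute values of its coefficients sum to at most $8d_j\leqslant8^{d_j}$.

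The rank of $A(\alpha)$ is less than that of $A(\beta)$ for some $\beta$. So some minor is a non-zero homogeneous integer polynomial in the coordinates of $\beta$ which vanishes at $\alpha=(p,q)$. Its coefficients are at most $4^{6td}8^d$ in absolute value. If $pq\neq0$, then each of $p$ and $q$ divides a non-zero coefficient. Hence $|\alpha|\leqslant4^{6td}8^d$.
\end{pf}

This gives the lower bound in Theorems \ref{main} and \ref{mixed}, and completes the proof of Theorem \ref{main}.

\section{Manifolds with a Hyperbolic Piece.}

To prove Theorem \ref{mixed}, it remains to show that $[x]_T$ is logarithmic.

Every finite cover of a JSJ piece embeds in a finite cover of $M$. To see this, attach hyperbolic knot exteriors to $\d M$. By \cite[Theorem A]{WZ}, finite index subgroups of the groups of the pieces are separable in the group of the resulting closed manifold. They are therefore separable in $\pi_1M$, and Scott's criterion applies. So a block for a finite cover of a piece is also a block for $M$. Case (1) now follows from Theorem \ref{log}.

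Assume that we are in case (2). As there are no Klein bottles, each Seifert piece has an orientable hyperbolic base orbifold, and its fiber is central. The fibers on the two sides of a torus between Seifert pieces are different slopes. Give each JSJ torus a normal direction, so that each of its finite covers is a port.

\begin{lem} \label{sides}
Let $\Pi$ be a finite cover of a JSJ torus $T'$, and let $N$ be the piece on the side of sign $\e$.
\begin{enumerate}
\item If $N$ is hyperbolic, then $\e[x]_\Pi$ is logarithmic.
\item If $N$ is Seifert fibered with fiber $h$, then there is a block which has a weighting of charge $\e[x]_\Pi$ for each $x\in H^1(T';\Q)$ with $x(h)=0$.
\end{enumerate}
\end{lem}

\begin{pf}
The groups of both kinds of piece are subgroup separable, by Theorem \ref{kleinian} and \cite{Scott}. In particular some finite cover of $N$ has $\Pi$ as a boundary component. For (1), apply Theorem \ref{log} to this cover.

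For (2), write the group of $\Pi$ as $\langle h^k,b\rangle$. Choose a conjugate $b'$ of $b$ whose axis in the universal cover of the base orbifold is far from that of $b$. Then $\langle h^k,b,b'\rangle$ is the product of $\Z$ and a free group of rank two. The corresponding cover of $N$ has a core $Z$ which is the product of a circle and a pair of pants. Two of its boundary tori are copies of $\Pi$, containing $b$ and $b'$, and the third is generated by $h^k$ and a conjugate of $bb'$. By separability $Z$ is a block. Label the first two tori. The class with values $0$, $x(b)$, $-x(b)$ on $h^k$, $b$, $b'$ vanishes on the third torus, and has charge $\e[x]_\Pi$.
\end{pf}

Let $N_0,\ldots,N_k$ be a shortest path of JSJ pieces from the one containing $T$ to a hyperbolic piece. Let $T_i$ be the torus through which the path enters $N_i$, with $T_0=T$, and let $\e_i$ be the sign of that side of $T_i$. We show by downward induction that $\e_i[x]_\Pi$ is logarithmic for every port $\Pi$ covering $T_i$, where for $i=0$ we consider only $\Pi=T$. For $i=k$ this is Lemma \ref{sides}(1), or case (1) of the theorem if $k=0$.

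Suppose $i<k$, so that $N_i$ is Seifert fibered, with fiber $h$. Let $Z$ be a finite cover of $N_i$ which has $\Pi$ as a boundary component $E_0$, taking $Z=N_0$ if $i=0$. Let $E_1$ be a boundary component over $T_{i+1}$, and let $E_2,\ldots,E_l$ be the others. Only $N_0$ meets $\d M$, so each $E_j$ with $j\geqslant1$ covers a JSJ torus. Label all the $E_j$.

For $j\geqslant2$, let $h_j$ be the fiber of the piece on the far side of $E_j$ if that piece is Seifert fibered, and any slope other than $h$ if it is hyperbolic. Given a class $x$ on $E_0$, define a class $x_j$ on $E_j$ by
\[ x_j(h)=x(h),\qquad x_j(h_j)=0. \]
In $H_1(Z;\Q)$, the fiber and one transverse curve from each boundary torus other than $E_1$ are linearly independent. So there is a weighting of $Z$, depending linearly on $x$, with signals $x$ on $E_0$ and $x_j$ on $E_j$ for $j\geqslant 2$. Let $x_1$ be its signal on $E_1$. This weighting and its negative have total charge
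\[ \e_i[x]_\Pi+\sum_{j=1}^l\delta_j[x_j]_{E_j}, \]
where $\delta_j$ is the sign of $E_j$. The function $-\delta_1[x_1]_{E_1}$ is logarithmic by the inductive hypothesis, and $-\delta_j[x_j]_{E_j}$ is logarithmic for $j\geqslant2$ by Lemma \ref{sides}. Hence $\e_i[x]_\Pi$ is logarithmic.

The case $i=0$, together with Lemma \ref{assembly} and Proposition \ref{lower}, proves Theorem \ref{mixed}.

\end{document}
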